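\documentclass[11pt]{article}
\usepackage[letterpaper,hmargin=1.1in,top=1in,bottom=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite,titlesec}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection.}{.5em}{}[.]
\titlespacing{\subsection}{0pt}{2ex plus .1ex minus .2ex}{.8em}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ee}{\mathrm{e}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Local density for two-dimensional one-component plasma\\ by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We give a short proof of the local density and rigidity theorems of
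  Bauerschmidt, Bourgade, Nikula and Yau for the two-dimensional
  one-component plasma, at every positive temperature and on every mesoscopic scale.
  The conditional law of a single particle shows that, near each of the $N$ particles,
  the smeared electric potential is within $O(\log N)$ of its maximum.
  The maximum principle extends this bound to the whole plane,
  and thereby controls linear statistics on all scales at once.
  The proof needs no induction on scales, screening, energy estimate or loop equation.
  It also gives rigidity with a logarithmic bound, for $C^{1,1}$ potentials,
  simultaneously for all $C^2_c$ test functions, and up to the edge of the plasma.
\end{abstract}

\section{Introduction and results}

\subsection{One-component plasma}

Let $V:\C\to\R\cup\{+\infty\}$ be lower semicontinuous and finite on some nonempty open set,
and suppose that, for some $\varepsilon_0>0$,
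\begin{equation}\label{e:growth}
  V(w)-(2+\varepsilon_0)\log|w|\to+\infty \qquad (|w|\to\infty).
\end{equation}
Write $m$ for Lebesgue measure on $\C$. The one-component plasma with $N$ particles
and inverse temperature $\beta>0$ is the probability measure
\begin{equation}\label{e:P}
  P_{N,V,\beta}(dz)\;\propto\;
  \prod_{j\neq k}|z_j-z_k|^{\beta}\,\prod_{j}\ee^{-\beta NV(z_j)}\,m(dz_j)
\end{equation}
on $\C^N$. The first product is over ordered pairs. This is the normalization of \cite{BBNY},
in which $\beta=1$ and $V(w)=|w|^2$ give the Ginibre ensemble.

As $N\to\infty$, the empirical measure $\hat\mu=\frac1N\sum_j\delta_{z_j}$ approaches the
equilibrium measure $\mu_V$, the probability measure that minimizes
\begin{equation}\label{e:IV}
  \iint\log\frac1{|w-w'|}\,\mu(dw)\,\mu(dw')+\int V\,d\mu .
\end{equation}
Its support $S$ is compact.
\emph{Throughout the paper, $V$ is assumed to be $C^{1,1}$ in a neighbourhood of $S$.}

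\subsection{Results}

Neighbouring particles are at distance of order $N^{-1/2}$.
Bauerschmidt, Bourgade, Nikula and Yau \cite{BBNY} proved that $\mu_V$ describes the particle density
on every scale $N^{-s}$ with $s<\frac12$. We reprove their theorem in the following form. Set
\begin{equation*}
  \xi=\Bigl(1+\frac1\beta\Bigr)\log N .
\end{equation*}
In both theorems below, $N_0$ is a constant that depends only on $V$; it is fixed in \eqref{e:N}.

\begin{theorem}\label{thm:local}
  Suppose that $\Delta V\geq\alpha_0>0$ almost everywhere on $S$.
  Let $s\in(0,\frac12)$ and let $z_0$ be an interior point of $S$.
  Let $N\geq N_0(1+1/\beta)$ be so large that the disk $B(z_0,\frac12N^{-s})$ lies in the interior of $S$.
  Then every $f\in C_c^2(\C)$ supported in this disk satisfies
  \begin{equation}\label{e:local}
    \biggl|\frac1N\sum_{j=1}^N f(z_j)-\int f\,d\mu_V\biggr|
    \leq\Bigl(2+\frac2{\alpha_0}\Bigr)\,\xi\,
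    \Bigl(N^{-1-2s}\|\Delta f\|_\infty+N^{-\frac12-s}\|\nabla f\|_2\Bigr)
  \end{equation}
  with probability at least $1-\ee^{-(1+\beta)N^{1-2s}}$.
\end{theorem}

This is \cite[Theorem~1.1]{BBNY}, with the same error terms and the same probability.
The constant is now explicit, and it no longer depends on $s$ or on $\nabla V$.

The second result of \cite{BBNY} is that smooth linear statistics fluctuate by at most $N^{o(1)}$.
There it is a consequence of the local density. Here it is proved first, and in a stronger form.

\begin{theorem}\label{thm:rigid}
  Let $N\geq N_0(1+1/\beta)$ and $t>0$. With probability at least $1-\ee^{-t}$,
  all $f\in C_c^2(\C)$ simultaneously satisfy
  \begin{equation}\label{e:rigid}
    \biggl|\sum_{j=1}^N f(z_j)-N\int f\,d\mu_V\biggr|
    \leq\Bigl(\xi+\frac t\beta\Bigr)\|\Delta f\|_1+\frac1N\|\Delta f\|_\infty .
  \end{equation}
\end{theorem}

To recover \cite[Theorem~1.2]{BBNY}, fix $\varepsilon>0$ and take $t=\beta N^\varepsilon$.
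If $f$ is supported in a disk of radius $\frac12N^{-s}$, $s\in(0,\frac12)$, then
$\|\Delta f\|_1\leq N^{-2s}\|\Delta f\|_\infty$. As soon as $\xi+1\leq N^\varepsilon$,
the right-hand side of \eqref{e:rigid} is therefore at most
\begin{equation*}
  2N^{\varepsilon}N^{-2s}\|\Delta f\|_\infty ,
\end{equation*}
and the probability is at least $1-\ee^{-\beta N^\varepsilon}$.
The bound in \cite{BBNY} is $O(N^\varepsilon)\sum_{l=1}^4N^{-ls}\|\nabla^lf\|_\infty$,
with the same probability. It requires $V$ and $f$ to be $C^4$, the support of $f$ to lie in the interior of $S$,
and $\Delta V$ to have a positive lower bound on $S$. Theorem~\ref{thm:rigid} has none of these restrictions.

\subsection{Strategy}

The proof concerns the potential of the particles and the neutralizing background,
\begin{equation*}
  \phi(w)=\sum_k\log|w-z_k|-N\int\log|w-w'|\,\mu_V(dw').
\end{equation*}
Let $\phi_j$ be the same function with the term $k=j$ removed.
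Given the other particles, the density of $z_j$ on $S$ is proportional to $\ee^{2\beta\phi_j}$.
Each particle therefore sits at a point where $\phi_j$ is within $O(\log N)$ of its \emph{global} maximum.
If the charges are smeared over disks of radius $1/N$, then restoring the term $k=j$ costs another $\log N$.
So the smeared potential is nearly maximal close to every particle.

Away from the particles the only charge is the background, and $\phi$ is superharmonic.
It cannot be lower there than it is close to the particles.
Hence the smeared potential is constant up to $O(\log N)$ on the whole plane.
The centered linear statistic of $f$ equals $\frac1{2\pi}\int\phi\,\Delta f\,dm$,
so it is $O(\log N)\|\Delta f\|_1$, apart from a small error due to smearing.
This is Theorem~\ref{thm:rigid}. All scales are covered at once because $\|\Delta f\|_1$ is invariant under dilations.

Theorem~\ref{thm:local} asks for a much smaller exceptional probability.
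Tilting the Gibbs measure by a linear statistic only changes the background,
and the argument above is uniform in the background.
This determines the Laplace transform of the linear statistic accurately enough for Chernoff's bound.

\subsection{Related results}

The earlier proofs of the local density for general $\beta$ that we know of all use an induction on scales.
In \cite{BBNY}, each step conditions on the particles outside a disk,
and requires stability estimates for the resulting obstacle problem, including its boundary charge.
Rigidity is then obtained from the loop equation.
Lebl\'e \cite{Leb} independently proved a local law by a bootstrap based on screening.
Armstrong and Serfaty \cite{AS} carried that method to the microscopic scale and to higher dimensions;
see \cite{Ser} for an exposition.
These works also control local energies, and the central limit theorems of \cite{BBNY2,LS}
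show that sufficiently smooth linear statistics have fluctuations of order one.
Our argument loses a logarithm and does not recover these finer results.
For $\beta\leq1$, sharp deviation inequalities were obtained by a different method in \cite{Ber}.

The probabilistic step of our proof is due in substance to Ameur \cite{A18,A21}.
On $S$, the function $\ee^{\phi_j}$ is proportional to the modulus of the $j$th weighted Lagrange polynomial
of the configuration. Ameur bounds these polynomials by combining an exact one-particle identity
with a mean value inequality \cite[Sections~2 and~4]{A21}, and deduces separation and confinement of the particles.
Proposition~\ref{prop:D} is a variant of his bound, and we prove it in full.
For $\beta\gtrsim\log N$, such bounds were turned into equidistribution estimates in \cite{AR,MR},
through the theory of sampling and interpolation.
Thoma \cite{T24,T25} uses isotropic averaging and a maximum principle for correlation functions
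to obtain upper bounds on the density.

The deterministic step also has precedents.
At zero temperature, Lieb's proof of separation combines the optimality of each particle's position
with the maximum principle; see \cite[Theorem~4.5]{Rou}.
Kn\"upfer, Muratov and Novaga \cite[Theorem~6.9]{KMN} bound the potential of minimizers of a liquid drop model
uniformly, starting from the fact that its maximum is attained on the charged set.
On an interval, the idea that bounds on Lagrange polynomials force equidistribution of the nodes
goes back to Erd\H{o}s and Tur\'an \cite{ET}, and Tao \cite[Section~4]{Tao} derives from such bounds
that the logarithmic potential is nearly constant.
On compact surfaces, Hedenmalm and Xie \cite[Section~3]{HX} pass from an exponential integral of the potential
to an $L^1$ bound for it, and then to a discrepancy estimate.

For the plasma itself, Lambert, Lebl\'e and Zeitouni \cite{LLZ} found the leading order
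of the maximum of $\phi$ in the bulk when $V$ is quadratic; see \cite{Pei} for general $V$.
They also bounded the smeared potential by $O(\log N)$ in the bulk, and deduced uniform bounds on linear statistics.
Their proof takes the local laws of \cite{AS} as an input.
Our contribution is the observation that a two-sided bound on the smeared potential follows directly
from the one-particle estimate (Proposition~\ref{prop:osc}), so that the local density can be deduced from it.
The final tilting argument is standard \cite{Joh}, and the change of background that accompanies it
is the one in \cite[Proposition~3.1]{BBNY}.

\subsection{Outline of the paper}

Section~\ref{sec:eq} states the two textbook theorems of potential theory that we quote,
and rewrites the plasma in terms of its background. No result on Coulomb gases is assumed.
Section~\ref{sec:cond} contains the one-particle estimate.
Theorem~\ref{thm:rigid} is proved in Section~\ref{sec:rigid}, and Theorem~\ref{thm:local} in Section~\ref{sec:local}.

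\subsection{Notation}

Test functions are real valued, $\|\cdot\|_p$ is the norm of $L^p(m)$,
and $B(w,r)$ is the closed disk with center $w$ and radius $r$.
The potential of a compactly supported measure $\sigma$ is
$U^\sigma(w)=-\int\log|w-w'|\,\sigma(dw')$, so that $\Delta U^\sigma=-2\pi\sigma$,
where $\Delta=\partial_x^2+\partial_y^2$.

We denote by $A_r$ convolution with the uniform probability measure on $B(0,r)$.
Thus $A_ru(w)$ is the average of $u$ over $B(w,r)$, and $A_rU^\sigma=U^{A_r\sigma}$.
We write $\Delta u\geq-a$ to mean that $u+\frac a4|\cdot|^2$ is subharmonic;
for continuous $u$, this is the same as the inequality between distributions.
If it holds in a neighbourhood of $B(w,r)$, the mean value inequality gives
\begin{equation}\label{e:mean}
  u(w)\leq A_ru(w)+\frac{ar^2}8 .
\end{equation}

\section{Equilibrium measure and its perturbations}\label{sec:eq}

\subsection{Equilibrium measure}

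The following are Theorems~I.1.3 and~II.3.2 of \cite{ST}, in the cases that we need.

\begin{theorem}[Frostman]\label{thm:frostman}
  The functional \eqref{e:IV} has a unique minimizer $\mu_V$ among probability measures,
  and its support $S$ is compact.
  It has finite energy, that is, $\int U^{\mu_V}d\mu_V<\infty$.
  For some constant $F_V$, the function
  \begin{equation*}
    \zeta=U^{\mu_V}+\tfrac12V-F_V
  \end{equation*}
  satisfies $\zeta\leq0$ everywhere on $S$, and $\zeta\geq0$ outside a set of zero capacity,
  hence $m$-almost everywhere.
\end{theorem}

\begin{theorem}[Principle of domination]\label{thm:dom}
  Let $\sigma,\sigma'$ be compactly supported probability measures, with $\sigma$ of finite energy,
  and let $c\in\R$. If $U^\sigma\leq U^{\sigma'}+c$ on $\supp\sigma$,
  then $U^\sigma\leq U^{\sigma'}+c$ on $\C$.
\end{theorem}

Theorem~\ref{thm:dom} is the form of the maximum principle that we use.
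Note that a compactly supported measure with bounded density has finite energy and a continuous potential.

Fix a bounded open set $\Omega\supset S$ and a constant $\Lambda$ such that $V$ is $C^{1,1}$ on $\Omega$
and $|\Delta V|\leq\Lambda$ almost everywhere on $\Omega$.
The next lemma is classical (see \cite{HM}). We include the usual comparison argument.

\begin{lemma}\label{lem:reg}
  The measure $\mu_V$ has a density bounded by $\Lambda/4\pi$, and $\zeta=0$ on $S$.
  In the interior of $S$, the density equals $\Delta V/4\pi$.
\end{lemma}

\begin{proof}
  Let $w\in S$ and $r<\dist(S,\Omega^c)$. Since $\zeta(w)\leq0\leq A_r\zeta(w)$,
  applying \eqref{e:mean} to $-V$ gives
  \begin{equation*}
    U^{\mu_V}(w)-A_rU^{\mu_V}(w)\leq\tfrac12\bigl(A_rV(w)-V(w)\bigr)\leq\Lambda r^2/16 .
  \end{equation*}
  By Theorem~\ref{thm:dom} with $\sigma=\mu_V$ and $\sigma'=A_r\mu_V$, it follows that
  $8r^{-2}(U^{\mu_V}-A_rU^{\mu_V})\leq\Lambda/2$ on $\C$.
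  As $r\to0$, the left-hand side converges to $-\Delta U^{\mu_V}=2\pi\mu_V$ as a distribution.
  This proves the bound on the density.
  In particular, $\zeta$ is continuous on $\Omega$, hence nonnegative on $\Omega$, hence zero on $S$.
  The last claim is the equation $\Delta\zeta=0$ in the interior of $S$.
\end{proof}

We now fix the constants. By \eqref{e:growth}, and since $U^{\mu_V}(w)=-\log|w|+o(1)$ at infinity,
there is $R\geq1$ such that $\Omega\subset B(0,R)$ and $2\zeta(w)\geq\varepsilon_0\log|w|$ for $|w|\geq R$.
Choose $N_0=N_0(V)$ so that $N\geq N_0(1+1/\beta)$ implies
\begin{equation}\label{e:N}
  N\geq3\Lambda,\qquad N\geq(2\ee R)^2,\qquad \frac1N<\dist(S,\Omega^c),\qquad
  \varepsilon_0\beta N\geq2\beta+4 .
\end{equation}
These inequalities are assumed from now on, and we set $\eta=1/N$.

\subsection{Change of background}

Let $\lambda=\ee^{-2\beta N\zeta}\,m$.
Using $\zeta\geq0$ almost everywhere on $B(0,R)$, and the last inequality of \eqref{e:N} outside this disk, we get
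\begin{equation}\label{e:lambda}
  \int(R+|w|)^{2\beta}\,\lambda(dw)
  \leq\pi R^2(2R)^{2\beta}+2^{2\beta}\int_{|w|>R}\frac{m(dw)}{|w|^4}
  \leq\pi(2R)^{2+2\beta}.
\end{equation}

A \emph{background} is a probability measure $\nu$ with $\nu\leq2\mu_V$. It may depend on $N$ and $\beta$.
Every background is supported in $S$, and by Lemma~\ref{lem:reg} its potential is continuous and satisfies
\begin{equation}\label{e:Unu}
  \Delta U^\nu\geq-\Lambda\quad\text{on }\C .
\end{equation}
The plasma with background $\nu$ is the probability measure
\begin{equation}\label{e:Pnu}
  P^\nu(dz)\;\propto\;\prod_{j\neq k}|z_j-z_k|^\beta\,\prod_j\ee^{2\beta NU^\nu(z_j)}\,\lambda(dz_j),
\end{equation}
and $\E^\nu$ denotes its expectation.
The right-hand side has a bounded density with respect to the finite measure $\lambda^{\otimes N}$,
because $|z_j-z_k|\leq(1+|z_j|)(1+|z_k|)$ and $U^\nu(w)+\log(1+|w|)$ is bounded.
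It can therefore be normalized. By the definition of $\zeta$, we have $P^{\mu_V}=P_{N,V,\beta}$.

\section{Conditional measure of one particle}\label{sec:cond}

Fix a background $\nu$. The points $z_1,\dots,z_N$ are almost surely distinct. For such a configuration, put
\begin{equation*}
  \phi=N(U^\nu-U^{\hat\mu})=NU^\nu+\sum_k\log|\cdot-z_k|,\qquad
  \phi_j=NU^\nu+\sum_{k\neq j}\log|\cdot-z_k| ,
\end{equation*}
and define the finite numbers
\begin{equation}\label{e:D}
  M=\max_S\phi,\qquad D=M-\min_j\phi_j(z_j)+\log N .
\end{equation}
All linear statistics will be bounded in terms of the single random variable $D$.
The following estimate is proved by the method of \cite{A18,A21}.

\begin{proposition}\label{prop:D}
  For every background $\nu$, we have $\E^\nu\ee^{2\beta D}\leq\ee^{4\beta\xi}$.
\end{proposition}

\begin{proof}
  Fix $j$. The function $\phi_j$ does not depend on $z_j$.
  By \eqref{e:Pnu}, the conditional law of $z_j$ given the other particles is
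  $Z_j^{-1}\ee^{2\beta\phi_j}\lambda$, where $Z_j=\int\ee^{2\beta\phi_j}\,d\lambda$.
  Integrating over $z_j$ first, we find
  \begin{equation}\label{e:identity}
    \E^\nu\Bigl[(R+|z_j|)^{2\beta}\,Z_j\,\ee^{-2\beta\phi_j(z_j)}\Bigr]
    =\int(R+|w|)^{2\beta}\,\lambda(dw).
  \end{equation}

  Next we compare $\ee^{2\beta M}$ with $Z_j$. Choose $w_*\in S$ with $\phi(w_*)=M$.
  Then $\zeta(w_*)=0$ and $B(w_*,\eta)\subset\Omega$.
  On $\Omega$ we have $\Delta\zeta=\frac12\Delta V-2\pi\mu_V\leq\frac12\Lambda$,
  so $\Delta(\phi-N\zeta)\geq-\frac32\Lambda N$ there, by \eqref{e:Unu}.
  Thus \eqref{e:mean} and \eqref{e:N} give
  \begin{equation*}
    M\leq A_\eta(\phi-N\zeta)(w_*)+1 .
  \end{equation*}
  By Jensen's inequality, and since $\ee^{\phi}\leq(R+|z_j|)\,\ee^{\phi_j}$ on $\Omega$,
  \begin{equation*}
    \ee^{2\beta M}
    \leq\frac{\ee^{2\beta}N^2}{\pi}\int_{B(w_*,\eta)}\ee^{2\beta\phi}\,d\lambda
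    \leq\frac{\ee^{2\beta}N^2}{\pi}\,(R+|z_j|)^{2\beta}\,Z_j .
  \end{equation*}
  Together with \eqref{e:identity}, \eqref{e:lambda} and \eqref{e:N}, this yields
  \begin{equation*}
    \E^\nu\ee^{2\beta(M-\phi_j(z_j))}\leq N^2(2\ee R)^{2+2\beta}\leq N^{3+\beta}.
  \end{equation*}
  Bounding the maximum over $j$ by the sum, we conclude that
  $\E^\nu\ee^{2\beta D}\leq N^{4+3\beta}\leq N^{4+4\beta}=\ee^{4\beta\xi}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:rigid}}\label{sec:rigid}

The next proposition is deterministic. It takes the place of the induction on scales.
For a background $\nu$, write
\begin{equation*}
  X_f^\nu=\sum_jf(z_j)-N\int f\,d\nu .
\end{equation*}

\begin{proposition}\label{prop:osc}
  For every background $\nu$ and every configuration of distinct points,
  \begin{equation}\label{e:osc}
    0\leq M-A_\eta\phi\leq4D\quad\text{on }\C .
  \end{equation}
  Consequently, for all $f\in C_c^2(\C)$,
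  \begin{equation}\label{e:XD}
    |X_f^\nu|\leq\frac D\pi\,\|\Delta f\|_1+\frac1{4N}\,\|\Delta f\|_\infty .
  \end{equation}
\end{proposition}

\begin{proof}
  Let $u=M-\phi=M+N(U^{\hat\mu}-U^\nu)$. By definition, $u\geq0$ on $S\supset\supp\nu$.
  Theorem~\ref{thm:dom} with $\sigma=\nu$ and $\sigma'=\hat\mu$ shows that $u\geq0$ on $\C$.
  This gives the lower bound in \eqref{e:osc}.

  We prove the upper bound first near a particle $z_j$.
  The average of $\log|\cdot|$ over $B(0,r)$ is $\log r-\frac12$, and $\Delta\phi_j\geq-\Lambda N$ by \eqref{e:Unu}.
  Hence \eqref{e:mean} gives
  \begin{equation*}
    A_{2\eta}\phi(z_j)\geq\phi_j(z_j)-\frac{\Lambda}{2N}+\log\frac2N-\frac12\geq\phi_j(z_j)-\log N ,
  \end{equation*}
  where we used $\Lambda/(2N)\leq\frac16<\log2-\frac12$. Thus $A_{2\eta}u(z_j)\leq D$.
  If $w\in B(z_j,\eta)$, then $B(w,\eta)\subset B(z_j,2\eta)$, and since $u\geq0$,
  \begin{equation*}
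    A_\eta u(w)\leq4A_{2\eta}u(z_j)\leq4D .
  \end{equation*}
  We have shown that the inequality
  \begin{equation*}
    A_\eta u=M+N\bigl(U^{A_\eta\hat\mu}-U^{A_\eta\nu}\bigr)\leq4D
  \end{equation*}
  holds on $\bigcup_jB(z_j,\eta)$, which is the support of $A_\eta\hat\mu$.
  By Theorem~\ref{thm:dom}, now with $\sigma=A_\eta\hat\mu$ and $\sigma'=A_\eta\nu$, it holds on $\C$.
  This proves \eqref{e:osc}.

  Since $\Delta(2D-A_\eta u)=2\pi N A_\eta(\hat\mu-\nu)$ and $|2D-A_\eta u|\leq2D$, we obtain
  \begin{equation*}
    |X^\nu_{A_\eta f}|=\frac1{2\pi}\biggl|\int(2D-A_\eta u)\,\Delta f\,dm\biggr|\leq\frac D\pi\,\|\Delta f\|_1 .
  \end{equation*}
  Finally, \eqref{e:mean} applied to $\pm f$ gives $\|f-A_\eta f\|_\infty\leq\eta^2\|\Delta f\|_\infty/8$.
  Therefore $|X_f^\nu-X^\nu_{A_\eta f}|\leq\|\Delta f\|_\infty/(4N)$, and \eqref{e:XD} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
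  Take $\nu=\mu_V$. By Proposition~\ref{prop:D} and Markov's inequality,
  the event $D\leq2\xi+t/(2\beta)$ has probability at least $1-\ee^{-t}$.
  On this event, \eqref{e:XD} implies \eqref{e:rigid} for all $f\in C_c^2(\C)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:local}}\label{sec:local}

Proposition~\ref{prop:D} and Jensen's inequality give $\E^\nu D\leq2\xi$.
By \eqref{e:XD}, every background $\nu$ therefore satisfies
\begin{equation}\label{e:b}
  \E^\nu|X_f^\nu|\leq b(f),\qquad\text{where}\quad
  b(f)=\xi\,\|\Delta f\|_1+\frac1N\|\Delta f\|_\infty .
\end{equation}
Because this bound is uniform in $\nu$, it improves to a tail bound with a Gaussian regime.
We drop the superscript $\nu$ when $\nu=\mu_V$.

\begin{proposition}\label{prop:tail}
  Suppose that $\Delta V\geq\alpha_0>0$ almost everywhere on $S$.
  Let $f\in C_c^2(\C)$ be supported in the interior of $S$, and let $t>0$.
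  Then, with probability at least $1-2\ee^{-t}$,
  \begin{equation}\label{e:tail}
    |X_f|\leq b(f)+\sqrt{\frac t{2\pi\beta}}\,\|\nabla f\|_2+\frac t{\alpha_0\beta N}\,\|\Delta f\|_\infty .
  \end{equation}
\end{proposition}

\begin{proof}
  We may assume that $f$ is not identically zero. Let $\tau_0=\alpha_0\beta N/\|\Delta f\|_\infty$,
  and for $|\tau|\leq\tau_0$ set
  \begin{equation*}
    \nu_\tau=\mu_V-\frac{\tau}{4\pi\beta N}\,\Delta f\;m .
  \end{equation*}
  The perturbation has total mass zero, and its density is at most $\alpha_0/4\pi$ in absolute value.
  By Lemma~\ref{lem:reg}, the density of $\mu_V$ is at least $\alpha_0/4\pi$ almost everywhere on $\supp f$.
  Hence $0\leq\nu_\tau\leq2\mu_V$, and $\nu_\tau$ is a background.
  Since $f$ has compact support, the potential of $\Delta f\,m$ is $-2\pi f$,
  and $\int f\Delta f\,dm=-\|\nabla f\|_2^2$. Thus
  \begin{equation*}
    2\beta NU^{\nu_\tau}=2\beta NU^{\mu_V}+\tau f,\qquad
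    X_f=X_f^{\nu_\tau}+\frac{\tau}{4\pi\beta}\|\nabla f\|_2^2 .
  \end{equation*}
  By the first identity and \eqref{e:Pnu}, $P^{\nu_\tau}$ is proportional to $\ee^{\tau X_f}P$.
  As $X_f$ is bounded, we may differentiate under the expectation, and the second identity gives
  \begin{equation*}
    \frac{d}{d\tau}\log\E\,\ee^{\tau X_f}=\E^{\nu_\tau}X_f
    =\E^{\nu_\tau}X_f^{\nu_\tau}+\frac{\tau}{4\pi\beta}\|\nabla f\|_2^2 .
  \end{equation*}
  Integrating from $0$ and using \eqref{e:b}, we get
  \begin{equation*}
    \log\E\,\ee^{\pm\tau X_f}\leq\tau\,b(f)+\frac{\tau^2}{8\pi\beta}\|\nabla f\|_2^2
    \qquad(0<\tau\leq\tau_0).
  \end{equation*}
  By Markov's inequality, with probability at least $1-2\ee^{-t}$,
  \begin{equation*}
    |X_f|\leq b(f)+\frac{\tau}{8\pi\beta}\|\nabla f\|_2^2+\frac t\tau .
  \end{equation*}
  The choice $1/\tau=1/\tau_0+\|\nabla f\|_2/\sqrt{8\pi\beta t}$ gives \eqref{e:tail}.
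\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
  Apply Proposition~\ref{prop:tail} with $t=2(1+\beta)N^{1-2s}$.
  Since $t\geq2$, the exceptional probability is at most $2\ee^{-t}\leq\ee^{-t/2}=\ee^{-(1+\beta)N^{1-2s}}$.
  We have $\|\Delta f\|_1\leq N^{-2s}\|\Delta f\|_\infty$ and $\xi\geq1+1/\beta$. Hence
  \begin{equation*}
    b(f)\leq2\xi N^{-2s}\|\Delta f\|_\infty,\qquad
    \sqrt{\frac t{2\pi\beta}}\leq\xi N^{\frac12-s},\qquad
    \frac t{\alpha_0\beta N}\leq\frac{2\xi}{\alpha_0}N^{-2s}.
  \end{equation*}
  Substituting these bounds in \eqref{e:tail} and dividing by $N$ gives \eqref{e:local}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A18}
Y.~Ameur. Repulsion in low temperature $\beta$-ensembles.
\emph{Comm. Math. Phys.} 359 (2018). arXiv:1701.04796.

\bibitem{A21}
Y.~Ameur. A localization theorem for the planar Coulomb gas in an external field.
\emph{Electron. J. Probab.} 26 (2021), no.~46. arXiv:1907.00923.

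\bibitem{AR}
Y.~Ameur and J.~L.~Romero. The planar low temperature Coulomb gas: separation and equidistribution.
arXiv:2010.10179.

\bibitem{AS}
S.~Armstrong and S.~Serfaty. Local laws and rigidity for Coulomb gases at any temperature.
\emph{Ann. Probab.} 49 (2021), 46--121.

\bibitem{BBNY}
R.~Bauerschmidt, P.~Bourgade, M.~Nikula and H.-T.~Yau.
Local density for two-dimensional one-component plasma.
\emph{Comm. Math. Phys.} 356 (2017). arXiv:1510.02074.

\bibitem{BBNY2}
R.~Bauerschmidt, P.~Bourgade, M.~Nikula and H.-T.~Yau.
The two-dimensional Coulomb plasma: quasi-free approximation and central limit theorem.
\emph{Adv. Theor. Math. Phys.} 23 (2019).

\bibitem{Ber}
R.~J.~Berman. Sharp deviation inequalities for the 2D Coulomb gas and Quantum Hall states, I.
arXiv:1906.08529.

\bibitem{ET}
P.~Erd\H{o}s and P.~Tur\'an. On interpolation. III.
\emph{Ann. of Math.} 41 (1940), 510--553.

\bibitem{HM}
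H.~Hedenmalm and N.~Makarov. Coulomb gas ensembles and Laplacian growth.
\emph{Proc. Lond. Math. Soc.} 106 (2013), 859--907.

\bibitem{HX}
H.~Hedenmalm and S.-Y.~Xie.
Exponential Green energies, quantization, and minimizers on compact Riemann surfaces.
arXiv:2610.15004.

\bibitem{Joh}
K.~Johansson. On fluctuations of eigenvalues of random Hermitian matrices.
\emph{Duke Math. J.} 91 (1998), 151--204.

\bibitem{KMN}
H.~Kn\"upfer, C.~B.~Muratov and M.~Novaga. Low density phases in a uniformly charged liquid.
\emph{Comm. Math. Phys.} 345 (2016). arXiv:1504.05600.

\bibitem{LLZ}
G.~Lambert, T.~Lebl\'e and O.~Zeitouni.
Law of large numbers for the maximum of the two-dimensional Coulomb gas potential.
arXiv:2303.09912.

\bibitem{Leb}
T.~Lebl\'e. Local microscopic behavior for 2D Coulomb gases.
\emph{Probab. Theory Related Fields} 169 (2017), 931--976.

\bibitem{LS}
T.~Lebl\'e and S.~Serfaty. Fluctuations of two-dimensional Coulomb gases.
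\emph{Geom. Funct. Anal.} 28 (2018). arXiv:1609.08088.

\bibitem{MR}
F.~Marceca and J.~L.~Romero. Improved discrepancy for the planar Coulomb gas at low temperatures.
arXiv:2212.14821.

\bibitem{Pei}
L.~Peilen. On the maximum of the potential of a general two-dimensional Coulomb gas.
arXiv:2403.00670.

\bibitem{Rou}
N.~Rougerie. The classical Jellium and the Laughlin phase. arXiv:2203.06952.

\bibitem{ST}
E.~B.~Saff and V.~Totik. \emph{Logarithmic Potentials with External Fields}.
Grundlehren der mathematischen Wissenschaften 316, Springer, 1997.

\bibitem{Ser}
S.~Serfaty. Lectures on Coulomb and Riesz gases. arXiv:2407.21194.

\bibitem{Tao}
T.~Tao. Local Bernstein theory, and lower bounds for Lebesgue constants. arXiv:2603.21453.

\bibitem{T24}
E.~Thoma. Overcrowding and separation estimates for the Coulomb gas.
\emph{Comm. Pure Appl. Math.} 77 (2024).

\bibitem{T25}
E.~Thoma. A maximum principle for the Coulomb gas: microscopic density bounds,
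confinement estimates, and high temperature limits. arXiv:2501.02733.

\end{thebibliography}

\end{document}
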